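\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Liouville property without lower growth]
{Liouville property of Hessian equations without a lower growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
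We prove that a $(k+1)$-convex entire solution of $\sigma_k(\lambda(D^2u))=1$ with at most quadratic growth is a quadratic polynomial, for all $2\le k\le n-1$. The solution need not be convex or bounded below, and its level sets may be unbounded. For $k\ge3$ the equation has no interior Hessian estimate, so the main task is to exclude singular limits at infinity. We also show that, with no upper bound, quadratic growth in an arbitrarily thin cone around one $k$-dimensional plane gives the same conclusion.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns entire solutions of the Hessian equation
\begin{equation}\label{eq}
\sigma_k(\lambda(D^2u))=1\quad\text{in }\R^n,
\end{equation}
where $\sigma_k$ is the $k$-th elementary symmetric function and $\lambda(D^2u)$ is the vector of eigenvalues of $D^2u$. The Liouville problem asks which conditions force $u$ to be a quadratic polynomial. For $k=n$, convexity is enough, by the theorem of J\"orgens \cite{J}, Calabi \cite{Ca} and Pogorelov \cite{P}. For smaller $k$, ellipticity alone is not enough, as Warren's examples \cite{W} for $n\ge2k-1$ show.

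For $k=2$, Chang-Yuan \cite{CY} treated almost convex solutions and Shankar-Yuan \cite{SY} treated semiconvex ones. The interior Hessian estimate of Li-Wu \cite{LW} implies the Liouville property for admissible solutions of at most quadratic growth. Qiu-Yan-Zhou-Zhu \cite{QYZZ} extended \cite{SY} to $\sigma_k/\sigma_l=1$ with $k-l\le2$, again by means of interior estimates.

For $k\ge3$ interior Hessian estimates are false (Urbas \cite{U}), and most results assume
\begin{equation}\label{lower}
u(x)\ge c|x|^2-C\quad\text{in }\R^n,\qquad c>0.
\end{equation}
Under \eqref{lower}, Bao-Chen-Guan-Ji \cite{BCGJ} proved the Liouville property for strictly convex solutions, Li-Ren-Wang \cite{LRW} for $(k+1)$-convex solutions, and Zhang \cite{Z} for semiconvex solutions. Wang-Bao \cite{WB} treated $k$-convex solutions which satisfy both \eqref{lower} and
\begin{equation}\label{upper}
u(x)\le C(1+|x|^2)\quad\text{in }\R^n.
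\end{equation}
Condition \eqref{upper} was removed from their theorem by B.~Wang \cite{BW} for $2k>n$ and by Hu-Jiao \cite{HJ} for all $k$. Zhou-Zhu \cite{ZZ} proved that convex solutions need no growth condition.

All these results for $k\ge3$ work on bounded level sets, supplied by \eqref{lower} or by convexity. Their hypotheses therefore exclude the indefinite quadratic solutions of \eqref{eq}. Here we drop \eqref{lower}, and keep only \eqref{upper}, in the class of solutions considered in \cite{LRW}.

As in \cite{CNS}, put $\Gamma_j=\{\lambda:\sigma_1(\lambda)>0,\dots,\sigma_j(\lambda)>0\}$, and call $u\in C^2$ $j$-convex if $\lambda(D^2u)\in\oG_j$ everywhere. The main result is the following.

\begin{theorem}\label{T1}
Let $2\le k\le n-1$, and let $u\in C^2(\R^n)$ be a $(k+1)$-convex solution of \eqref{eq} which satisfies \eqref{upper}. Then $u$ is a quadratic polynomial.
\end{theorem}

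The first part of the proof also shows that the theorem of \cite{LRW} needs \eqref{lower} only near $k$ directions.

\begin{theorem}\label{T2}
Let $2\le k\le n-1$, and let $u\in C^2(\R^n)$ be a $(k+1)$-convex solution of \eqref{eq}. Suppose that there are a $k$-dimensional subspace $\Pi$ and constants $\ep,c,C>0$ such that
$$u(x)\ge c|x|^2-C\quad\text{whenever }\dist(x,\Pi)\le\ep|x|.$$
Then $u$ is a quadratic polynomial.
\end{theorem}

\begin{remark}
Every $(k+1)$-convex quadratic solution satisfies the growth conditions of both theorems, so each condition is necessary and sufficient. We do not know whether Theorem \ref{T1} holds for merely $k$-convex solutions, or without \eqref{upper}. In particular, our theorems do not contain those of \cite{HJ} and \cite{ZZ}.
\end{remark}

Let us describe the proof of Theorem \ref{T1}. If $u$ is not quadratic, its blow-downs are singular at the origin. The diffusion generated by the linearized operator then produces a martingale, and we use it to show that a further blow-down $v$ vanishes on a subspace $E$ with $\dim E\ge n-k+1$. The key step is to bound the second derivatives of $v$ along $E$, although the level sets are unbounded and the full Hessian cannot be estimated. Finally we show that a positive bound can always be lowered. Hence $v$ is constant along $E$, which contradicts the equation.

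Several tools come from earlier work. The Moreau envelope is a form of the Legendre-Lewy transform used in \cite{CY,SY,QYZZ}. Lemma \ref{Ljac} is a Jacobi inequality of a known type; see \cite{LRW,SY,Z,QYZZ}. The use of martingales for concave equations goes back to Krylov \cite{K}. The test function in Section \ref{S5} combines Pogorelov's gradient term, a weight like that of Chou-Wang \cite{CW}, and a perturbed modulus in the manner of Ishii-Lions \cite{IL}.

Section \ref{S2} contains pointwise inequalities. In Section \ref{S3} we find the subspace $E$ and prove Theorem \ref{T2}. Section \ref{S4} constructs a cut-off function, which is used in Section \ref{S5} to estimate second derivatives. Theorem \ref{T1} is proved in Section \ref{S6}.

From now on a \emph{solution} is an entire $(k+1)$-convex solution of \eqref{eq}. It is smooth by elliptic regularity. We put $d=n-k+1$ and apply $\sigma_j$ and $\Gamma_j$ to symmetric matrices through their eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. We write $B[w,w']=w\cdot Bw'$, $B[w]=B[w,w]$, $A:B=\tr(AB)$ and $F(B)=D\sigma_k(B)$. For a solution $u$,
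$$F=F(D^2u),\qquad \cL f=F:D^2f,\qquad |w|_F^2=F[w],\qquad V=\lambda_k(D^2u).$$
The letters $c,C$ denote positive constants, and $a\sim b$ means $ca\le b\le Ca$. Convergence of functions is locally uniform.

\section{Pointwise properties of $(k+1)$-convex solutions}\label{S2}

In this section constants depend only on $n$ and $k$ unless otherwise indicated. We use the following standard facts \cite{G,CNS,HS}.
\begin{itemize}
\item $\oG_j$ is a convex cone containing the nonnegative matrices. Restriction to a subspace of codimension $i<j$ maps $\oG_j$ into $\oG_{j-i}$. Thus $B\in\oG_k$ has nonnegative trace on every subspace of dimension at least $d$, and $B\ge-n\lambda_k(B)I$.
\item $\sigma_j^{1/j}$ and $\sigma_{j+1}/\sigma_j$ are concave on $\Gamma_j$, and $F\ge0$ on $\oG_k$.
\item Let $M\in\Gamma_k$ and $\sigma_k(M)=1$. Then $\sigma_k(B-tM)=\prod_{i=1}^k(r_i-t)$ with real $r_i$, and $B-tM\in\oG_k$ if and only if $t\le\min r_i$. In particular $F(M):B=\sum r_i\ge k\sigma_k(B)^{1/k}$ for $B\in\oG_k$.
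\end{itemize}
We also use Ostrowski's theorem: if $\|J-I\|\le\ep<1$, then $\lambda_i(J^TBJ)=\theta_i\lambda_i(B)$ with $(1-\ep)^2\le\theta_i\le(1+\ep)^2$.

Let $\cA=\{M\in\oG_{k+1}:\sigma_k(M)=1\}$. For $M\in\cA$ put $V=\lambda_k$ and $\mu_i=\max\{\lambda_i,V\}$. The identity $\sigma_j=\lambda_1\sigma_{j-1}(\lambda|1)+\sigma_j(\lambda|1)$ gives by induction $\sigma_j\ge\lambda_1\cdots\lambda_j$ on $\oG_{j+1}$. We apply this to $\lambda$ and to $(\lambda|i)$, and note that $|\lambda_i|\le n\mu_i$. This yields
\begin{equation}\label{size}
\sigma_j\sim\mu_1\cdots\mu_j\ \ (j\le k),\qquad F_i\sim\mu_i^{-1},\qquad \tr F\sim V^{-1},
\end{equation}
where $F_i=\sigma_{k-1}(\lambda|i)$. Also $V\le1$, $V\le\lambda_1^{-1/(k-1)}$ and $M\ge-nVI$. In particular, solutions are semiconvex.

Let $\cA_\ep$ consist of the matrices whose eigenvalues differ from the $\lambda_i$ of some $M\in\cA$ by at most $\ep\mu_i$. Fix $\ep_0>0$ small. If $\ep\le\ep_0$ and $B\in\cA_\ep$, then $B\in\Gamma_k$, $|\sigma_k(B)-1|\le C\ep$, and \eqref{size} holds for $B$. The matrix $T(B)=\sigma_k(B)I-F(B)B$ has eigenvalues $\sigma_k(\lambda(B)|i)=O(V/\mu_i)$. Hence, for $|e|=1$,
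\begin{equation}\label{Tb}
|w\cdot T(B)e|\le C\min\{|w|,\sqrt V|w|_{F(B)}\},\qquad\|T(B)B\|\le C.
\end{equation}

\begin{lemma}\label{Lpad}
Let $\nu$ be a vector, and let $|\nu|$ be the vector of the moduli of its entries. Suppose that $\nu-\ep|\nu|\in\oG_l$ and that at most $l$ entries of $|\nu|$ exceed $a$. If $t\ge C(\ep,n)a$, then adjoining $p$ entries equal to $t$ gives a vector of $\R^n$ in $\oG_{l+p}$.
\end{lemma}

\begin{proof}
We have $\sigma_j(\nu)\ge\ep^j\sigma_j(|\nu|)$ for $j\le l$, and $|\sigma_j(\nu)|\le Ca^{j-l}\sigma_l(|\nu|)$ for $j>l$. Let $q\le l+p$. In the expansion $\sigma_q=\sum_j\binom p{q-j}t^{q-j}\sigma_j(\nu)$, terms with $j>l$ occur only together with the term $j=l$, and that term dominates them.
\end{proof}

Fix $\ep_1>0$ so that $\ep_2=2\ep_1/(1+\ep_1^2)\le\ep_0/(4n)$, and define
\begin{align*}
\cC&=\{B:J^TBJ\in\oG_k\text{ for all }\|J-I\|\le\ep_1\}=\{B:\lambda-\ep_2|\lambda|\in\oG_k\},\\
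\Gamma^*&=\{A:\tr A=1,\ A:B\ge0\text{ for all }B\in\oG_k\}.
\end{align*}
The two descriptions of $\cC$ agree by Ostrowski's theorem. The set $\cC$ is a closed convex cone, and $\Gamma^*$ is a compact convex set of nonnegative matrices. It contains $F/\tr F$, and also the normalized projection onto any subspace of dimension at least $d$.

\begin{lemma}\label{Lcone}
There is $\kappa\ge2n$ such that the following hold for $M\in\cA$, $B\in\cC$ and $A\in\Gamma^*$.
\begin{itemize}
\item[(a)] $M(I+M/\kappa)^{-1}\in\cC$.
\item[(b)] $M\ge B_0+cVI$ for some $B_0\in\oG_k$ with $\|B_0\|\le CV$.
\item[(c)] If $\dim E\ge d$, then $B|_E\oplus C\|B|_E\|I_{E^\perp}\in\oG_k$.
\item[(d)] $\operatorname{rank}A\ge d$ and $\|BA\|^2\le C\|B\|\,A:B$. If $A:B=0$, then $B\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For a large constant $t$, delete the $p\le k-1$ eigenvalues of $M$ which exceed $t$, and call the remaining vector $\nu$. Then $\nu-4\ep_2|\nu|\in\oG_{k-p}$. By Lemma \ref{Lpad}, $(t/4,\dots,t/4,\nu-2\ep_2|\nu|)\in\oG_k$. For $\kappa$ large, this vector lies below $\hat\lambda-\ep_2|\hat\lambda|$, where $\hat\lambda_i=\lambda_i/(1+\lambda_i/\kappa)$.

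(b) Truncate the eigenvalues of $M-\ep_2VI$ from above at $CV$, and use Lemma \ref{Lpad} in the same way.

(c) The eigenvalues $\nu$ of $B|_E$ satisfy $\nu-\ep_2|\nu|\in\oG_{k-p}$, where $p=\dim E^\perp$. So Lemma \ref{Lpad} applies.

(d) Suppose $\dim\ker A\ge k$, and let $\pi$ be the projection onto $\ker A$. Then $t\pi-I\in\Gamma_k$ for large $t$, whereas $A:(t\pi-I)=-1$. Thus $\operatorname{rank}A\ge d$. For $\|K\|=1$ and $|t|\le\ep_1$, the choice $J=I+tK$ gives
$$0\le A:B+2t\tr(K^TBA)+t^2\|B\|.$$
Taking $t^2=\ep_1^2\,A:B/\|B\|$ proves the inequality. If $A:B=0$, then $\operatorname{rank}B\le k-1$. Hence $\lambda_k(B)\le0$, and $B\ge0$.
\end{proof}

The next two lemmas are needed only in Section \ref{S5}.

\begin{lemma}\label{Lconc}
Let $M\in\cA$, $N\in\Gamma_k$ and $0<\sigma<1/2$. If $|\sigma_k(N)-1|\le\sigma$ and $F(M):N\le k\sigma_k(N)^{1/k}+\sigma^2$, then $\pm(N-M)\le C\sigma(M+2nI)$.
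\end{lemma}

\begin{proof}
The roots $r_i$ of $\sigma_k(N-tM)$ are positive. Comparing their arithmetic and geometric means, we get $|r_i-1|\le\delta:=C\sigma$. So $X_\pm=\delta M\pm(N-M)\in\oG_k$, and $X_++X_-=2\delta M$.

Let $e_i$ be the eigenvectors of $M$, and let $X$ be $X_+$ or $X_-$. Let $t_1$ and $t_2$ be the traces of $X$ on $\operatorname{span}(e_{k-1},\dots,e_n)$ and on $\Pi=\operatorname{span}(e_k,\dots,e_n)$. Then $0\le t_1\le C\delta\lambda_{k-1}(M)$ and $0\le t_2\le C\delta\lambda_k(M)$, so $t_1t_2\le C\delta^2$. On the first subspace $X$ belongs to $\oG_2$, so its Frobenius norm there is at most $t_1$. Therefore
$$\|X|_\Pi\|^2\le t_1^2-(t_1-t_2)^2\le C\delta^2.$$
By the min-max principle $\lambda_k(X)\le C\delta$. Hence $X\ge-C\delta I$.
\end{proof}

\begin{lemma}\label{Lshear}
Let $M\in\cA$, $B\in\cA_{\ep_0/2}$, $|e|=1$, $b\in\R^n$ and $\beta\ge C$. Define $N$ by
$$N[w]=B[w+(b\cdot w)e]+\beta(b\cdot w)^2.$$
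Then $N\in\Gamma_k$. If moreover $F(M):N\le k+1$, then
$$\sigma_k(N)\ge\sigma_k(B)(1+2b\cdot e)-C\min\{|b|,\lambda_k(M)/\beta\}.$$
\end{lemma}

\begin{proof}
Put $q=Be$, $a=B[e]+\beta$ and $B_\beta=B-q\otimes q/a$. Thus $B_\beta[w]=\min_t(B[w+te]+\beta t^2)$. The function $\sigma_k$, viewed as a sum of principal minors, is affine in every rank one direction. By \eqref{Tb},
$$\sigma_k(B-tq\otimes q)=\sigma_k(B)-tF(B)[q]\ge\sigma_k(B)\bigl(1-t(B[e]+C)\bigr)>0$$
for $0\le t\le1/a$. So $B_\beta\in\Gamma_k$, and $N\ge B_\beta$ lies in $\Gamma_k$.

The same argument applies to $\beta/2$, and to $B'=B-c\lambda_k(B)I\in\cA_{\ep_0}$. The formula with the minimum gives $N\ge B'_{\beta/2}+\frac c2\lambda_k(B)I$. So $F(M):N\le k+1$ implies $\lambda_k(B)\le C\lambda_k(M)$.

By rank one affinity, $F(B-tq\otimes q)$ is affine in $t$, and its value on the vector $q$ does not depend on $t$. Hence $F(B_\beta)q=F(B)q$, and
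$$aF(B_\beta)=\tfrac\beta2F(B)+(a-\tfrac\beta2)F(B_{\beta/2})\ge\tfrac\beta2F(B).$$
Since $N=B_\beta+(q+ab)\otimes(q+ab)/a$, we obtain
\begin{align*}
\sigma_k(N)&=\sigma_k(B)+2b\cdot F(B)q+aF(B_\beta)[b]\\
&\ge\sigma_k(B)(1+2b\cdot e)-2b\cdot T(B)e+\tfrac\beta2|b|_{F(B)}^2.
\end{align*}
Now use \eqref{Tb}.
\end{proof}

\begin{lemma}\label{Ljac}
There are $\theta\in(0,1/k]$ and $\Lambda_0$ such that, for any solution, $Y_0=\max\{\lambda_1(D^2u),\Lambda_0\}^{-2\theta}$ satisfies $\cL Y_0\le0$ in the viscosity sense. On any ball there is a smooth function $Y$ with
\begin{equation}\label{Y}
Y\sim\lambda_1^{-\theta},\qquad V\le CY,\qquad\cL Y\le-|DY|_F^2/Y.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ touch $\log\lambda_1$ from above at a point where $D^2u$ is diagonal and $\lambda_1$ is large, with multiplicity $m$. By \cite[Lemma 5]{BCD}, $u_{abi}=\delta_{ab}\lambda_1\varphi_i$ for $a,b\le m$, and
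$$\lambda_1(\varphi_{ii}+\varphi_i^2)\ge u_{11ii}+2\sum_{p>m}\frac{u_{1pi}^2}{\lambda_1-\lambda_p}.$$
Put $\zeta_p=u_{pp1}$. Then $\zeta_p=\varphi_p=0$ for $1<p\le m$. Let primes denote derivatives along $\lambda+t\zeta$ at $t=0$. Differentiating \eqref{eq} gives $\sigma_k'=0$ and
$$\sum_iF_iu_{ii11}\ge-\sigma_k''+2\sum_{p>m}\frac{F_p-F_1}{\lambda_1-\lambda_p}u_{11p}^2.$$
As $\lambda_p\ge-n$, it follows that
\begin{equation}\label{jac}
\cL\varphi\ge-\frac{\sigma_k''}{\lambda_1}+\frac1{\lambda_1^2}\sum_{p>1}F_p\zeta_p^2+\frac12\sum_{p>1}F_p\varphi_p^2-F_1\varphi_1^2.
\end{equation}

Write $\sigma_k=F_1(\lambda_1+Q)$, where $Q=\sigma_k(\lambda|1)/\sigma_{k-1}(\lambda|1)$. Then $(\log F_1)'=-F_1(\zeta_1+Q')$. The concavity of $Q$ and of $F_1^{1/(k-1)}$ gives
$$-\sigma_k''=-(\log\sigma_k)''\ge\frac k{k-1}F_1^2(\zeta_1+Q')^2.$$
By \eqref{size}, $|Q|\le C$ and $|Q'|^2\le C\sum_{p>1}V^2\zeta_p^2/\mu_p^2\le C\sum_{p>1}F_p\zeta_p^2$. In particular $F_1\lambda_1\to1$ as $\lambda_1\to\infty$. So \eqref{jac} yields $\cL\varphi\ge c|D\varphi|_F^2$ for $\lambda_1\ge\Lambda_0$, which is the first assertion.

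Apply the Dirichlet heat semigroup of $\cL$ on a larger ball to $Y_0$. For small times this gives smooth supersolutions close to $Y_0$. Let $Y$ be the square root of one of them.
\end{proof}

\section{Asymptotic behavior of nonquadratic solutions}\label{S3}

The \emph{envelope} of a solution $u$, or of a limit of solutions, is
$$g(z)=\min_{z'}\Big\{u(z')+\frac\kappa2|z-z'|^2\Big\}.$$
The minimum is attained at $z'=z-Dg(z)/\kappa$. Taking envelopes commutes with limits and with the dilations $f^r(z)=r^{-2}f(rz)$. By Lemma \ref{Lcone}(a), envelopes belong to
$$\cG=\{g\in C^{1,1}(\R^n):D^2g\in\cC\text{ and }\|D^2g\|\le\kappa\text{ a.e.}\}.$$
This class is closed under limits and mollification, and it is compact modulo affine functions. A \emph{blow-down} of $f$ is a limit of $f^{r_i}$ with $r_i\to\infty$. If $g\in\cG$ and $g(0)=|Dg(0)|=0$, a \emph{leaf} of $g$ is a subspace of dimension at least $d$ on which $g=0$. Since $g$ is subharmonic on such a subspace, it is enough that $g\le0$ there.

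\begin{prop}\label{Pleaf}
Let $u$ be a solution which is not a quadratic polynomial, and let $g$ be a blow-down of its envelope. Then every blow-down of $g$ has a leaf.
\end{prop}

We first study leaves in general.

\begin{lemma}\label{Lleaf}
The gradient $Dg$ vanishes on every leaf of $g$, and the sum of two leaves is a leaf.
\end{lemma}

\begin{proof}
Let $E$ be a leaf, and write $z=(x,y)\in E^\perp\times E$. By Lemma \ref{Lcone}(d), $|D_yDg|^2\le C\Delta_yg$. Multiply by a cut-off function of $y$, integrate by parts in $y$, and let $x\to0$. This shows that $Dg(0,\cdot)$ is constant, hence zero.

Let $E_1,E_2$ be leaves, with projections $\pi_1,\pi_2$. Suppose that $g$ is positive somewhere on $E_1+E_2$. Then
$$m=\sup\Big\{\frac{g(tz_1+(1-t)z_2)}{t(1-t)|z_1-z_2|^2}:z_i\in E_i,\ z_1\ne z_2,\ 0<t<1\Big\}>0.$$
Since $g\le\frac\kappa2\dist(\cdot,E_i)^2$, the quotient is at most $\frac\kappa2\min\{\frac t{1-t},\frac{1-t}t\}$. We dilate, translate along $E_1\cap E_2$, and pass to a limit in $\cG$. Thus we may assume that $m$ is attained at $(z_1,z_2,t)$, with $\nu=z_1-z_2$ a unit vector. Put $z=tz_1+(1-t)z_2$. As $g(z)>0$, we have $\nu\notin E_1\cap E_2$.

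Let $G=g/m+|\cdot|^2$, and let $\ell$ be its tangent affine function at $z$. Then
$$G(t'z_1'+(1-t')z_2')\le t'|z_1'|^2+(1-t')|z_2'|^2$$
for $z_i'\in E_i$ and $0<t'<1$, with equality at $(z_1,z_2,t)$. The first order conditions give $|z_i'|^2-\ell(z_i')=|z_i'-z_i|^2$ on $E_i$. Take $z_i'=z_i+\pi_i\zeta$ and $t'=t+\tau$, and put $\pi=t\pi_1+(1-t)\pi_2$. Since $G\in C^{1,1}$,
$$(G-\ell)(z+\pi\zeta+\tau\nu)\le\pi[\zeta]+o(|\zeta|^2+\tau^2).$$

Let $a_1,\dots,a_p\in(0,1]$ be the nonzero eigenvalues of $\pi|_{\nu^\perp}$, with orthonormal eigenvectors $f_j$. Then $\sum a_j=\tr\pi-\pi[\nu]>d-1$. Choose $\zeta=\sum c_jf_j/a_j$. We see that, on $z+\operatorname{span}(f_1,\dots,f_p,\nu)$, the function $g$ has an upper second order jet with eigenvalues $2m(\lambda',-1)$, where $\lambda'_j=1/a_j-1\ge0$. Hence $(\lambda',-1)\in\oG_l$ with $l=p+2-d$. This means
$$1\le\sigma_1(\lambda')\le\dots\le\sigma_l(\lambda').$$
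Consider independent trials with success probabilities $1-a_j$. The probability of $j$ successes is proportional to $\sigma_j(\lambda')$, so the number of successes has a mode which is at least $l$. Its mean is $p-\sum a_j<l-1$. This contradicts Darroch's theorem \cite{D} that every mode of such a distribution is within distance one of the mean.
\end{proof}

We call $z$ a \emph{singular point of $g$ of height at most $h$} if there are solutions $u_i$ whose envelopes converge to $g$, and points $z_i\to z$, such that
$$\lambda_1(D^2u_i(z_i))\to\infty,\qquad\limsup u_i(z_i)\le h.$$
Let $G_r$ be the Gaussian density on $\R^n$ with covariance $r^2I$. For a convex function $Q$, let $E_Q$ be the subspace of directions in which $Q$ is affine. By Lemma \ref{Lcone}(d), for $Q\in\cG$ and $A\in\Gamma^*$,
\begin{equation}\label{rigid}
A:(D^2Q*G_1)(z)=0\quad\Longrightarrow\quad Q\text{ is convex and }\operatorname{range}A\subset E_Q.
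\end{equation}

\begin{lemma}\label{Lmart}
Let $z$ be a singular point of $g$ of height at most $h$. There are a continuous martingale $X_t$ with $X_0=z$ and $\mathrm d\langle X\rangle_t=2A_t\,\mathrm dt$, $A_t\in\Gamma^*$, and a random convex function $Q\in\cG$, with the following properties.
\begin{itemize}
\item[(a)] Almost surely $g(X_t+\cdot)-g(X_t)\to Q$ in $C^1_{\rm loc}$. Also $g(z+a)\le h+\E Q(a)$ for all $a$.
\item[(b)] $\E\int_0^\infty A_t:(D^2g*G_r)(X_t)\,\mathrm dt=O(r^2)$ as $r\to\infty$.
\item[(c)] Almost surely, every limit point of $\int_t^{t+1}A_s\,\mathrm ds$ as $t\to\infty$ has range in $E_Q$.
\item[(d)] Almost surely, $E_Q$ is a leaf of every blow-down of $g$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X^i$ be the diffusion starting at $z_i$ whose generator is the operator $\cL/\tr F$ of $u_i$. By Lemma \ref{Ljac}, $Y_0(X^i_t)$ is a supermartingale, so $\sup_t\E V(X^i_t)\to0$. The function $u_i$ is bounded below by a quadratic, and $\cL u_i/\tr F\le CV$. So It\^o's formula and Fatou's lemma give $\E u_i(X^i_t)\le h+o(1)$ for each $t$.

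An envelope satisfies $g_i(\cdot+a)\le u_i+\frac\kappa2|a|^2$, and hence $g_i+|Dg_i|^2/(4\kappa)\le u_i$. The laws of $X^i$ are tight, and all their moments are bounded. A weak limit $X$ is therefore a martingale of the stated form, and
\begin{equation}\label{cheap}
\E\Big[g(X_t)+\frac{|Dg(X_t)|^2}{4\kappa}\Big]\le h\quad\text{for all }t.
\end{equation}

For each $a$, the process $g(X_t+a)$ is a submartingale. By \eqref{cheap} its expectation is at most $h+C|a|^2$. So its increasing part $I^a$ satisfies $\E I^a_\infty\le h+C|a|^2-g(z+a)$. Averaging in $a$ gives (b).

By \eqref{cheap}, $Dg(X_t)$ is bounded in $L^2$. So is $Q_t(a)=g(X_t+a)-g(X_t)$, which is a martingale plus $I^a_t-I^0_t$. Hence $Q_t(a)$ converges almost surely and in $L^1$ to a limit $Q(a)$, and
\begin{equation}\label{cond}
Q_t(a)\le\E[\,Q(a)+I^0_\infty-I^0_t\mid\mathcal F_t\,].
\end{equation}
Since $Q_t\in\cG$, the convergence holds in $C^1_{\rm loc}$. Taking $t=0$ in \eqref{cond} gives (a).

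The integral in (b) is almost surely finite for $r=1$, and $(D^2g*G_1)(X_t)\to(D^2Q*G_1)(0)$. Thus every limit point $A$ in (c) satisfies $A:(D^2Q*G_1)(0)=0$. By \eqref{rigid}, $Q$ is convex, (c) holds, and $\dim E_Q\ge d$.

The function $\psi(a)=\limsup_{r\to\infty}(g^r(a)+g^r(-a))$ is continuous and deterministic. It does not change if $g$ is replaced by $Q_t$. By \eqref{cond}, $\psi(a)\le\kappa\,\E[\dist(a,E_Q)^2\mid\mathcal F_t]$. Let $t\to\infty$, for $a$ in a countable dense set. We find that almost surely $\psi\le0$ on $E_Q$.

Now let $g'$ be a blow-down of $g$. On $E_Q$, its even part is subharmonic, nonpositive, and zero at the origin. So it vanishes. Then $g'|_{E_Q}$ is odd and harmonic, with quadratic growth, hence linear. Since $Dg'(0)=0$, this proves (d).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pleaf}]
If $D^2u$ were bounded, the Evans-Krylov estimate \cite{CC} on large balls would make it constant. So $\lambda_1(D^2u)$ is unbounded. Let $g$ be the limit of the envelopes of $u^{r_i}$. Choose points $p_i$ with $\lambda_1(D^2u(p_i))\to\infty$, going to infinity so slowly that $p_i/r_i\to0$ and $u(p_i)/r_i^2\to0$. Then $0$ is a singular point of $g$ of height at most $0$. Apply Lemma \ref{Lmart}(d).
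\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $u$ is not quadratic. A blow-down of a blow-down is again a blow-down. So by Proposition \ref{Pleaf}, for some $r_i\to\infty$ the envelopes $g_i$ of $u^{r_i}$ converge to a function with a leaf $E$. Since $\dim E+\dim\Pi>n$, there is a unit vector $a\in E\cap\Pi$. By Lemma \ref{Lleaf}, $z_i=a-Dg_i(a)/\kappa\to a$. Also $u^{r_i}(z_i)\le g_i(a)\to0$. But the hypothesis gives $\liminf u^{r_i}(z_i)\ge c$, a contradiction.
\end{proof}

\section{Construction of a cut-off function}\label{S4}

In the rest of the paper we suppose that $u$ satisfies the hypotheses of Theorem \ref{T1} but is not quadratic. We normalize so that $u(0)=|Du(0)|=0$. By \eqref{upper} and semiconvexity, $|u(z)|\le C|z|^2$ and $|Du(z)|\le C|z|$.

The blow-downs of $u$ form a compact set which is invariant under dilations. By Zorn's lemma it contains a minimal nonempty closed invariant set $\cM$. Each element of $\cM$ is a blow-down of each element of $\cM$. By Proposition \ref{Pleaf} and Lemma \ref{Lleaf}, the envelopes of the elements of $\cM$ have a common largest leaf $E$. Write $z=(x,y)\in E^\perp\times E$. For $v\in\cM$ with envelope $g$, Lemma \ref{Lleaf} gives
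\begin{equation}\label{anchor}
v(0,y)=0,\qquad v\ge g,\qquad|g|\le\frac\kappa2|x|^2.
\end{equation}
Moreover,
\begin{equation}\label{nontriv}
\text{no }v\in\cM\text{ is independent of }y.
\end{equation}
Indeed, otherwise $v\le C|x|^2$. Then a solution close to $v$ is touched from above by $2C|x|^2+\ep|y|^2$ plus a constant. This is impossible for small $\ep$, because $\dim E^\perp\le k-1$. In particular $E\ne\R^n$.

Let $g_\rho$ be the convolution of $g$ in $y$ with the Gaussian of covariance $\rho^2I$. Each $g(x,\cdot)$ is bounded and subharmonic. So, as $\rho\to\infty$, $g_\rho$ increases to
$$\phi_v(x)=\sup_yg(x,y).$$
By \eqref{rigid} and \eqref{anchor}, $\phi_v$ is convex and nonnegative. It vanishes on no line through the origin, by the maximality of $E$.

The map $v\mapsto\phi_v(x)$ is lower semicontinuous. By Baire's theorem, $v\mapsto\int\phi_ve^{-|x|}\,\mathrm dx$ has a point of continuity in $\cM$. We fix such a $v$, with envelope $g$, and put $\phi=\phi_v$. Then $v_j\to v$ in $\cM$ implies $\phi_{v_j}\to\phi$, and this property is preserved by dilations. A convex function which is affine on no line becomes coercive when a suitable linear function $\ell$ is added. So, after a dilation of $v$,
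\begin{equation}\label{coerc}
\phi(x)+\ell(x)\ge c_0>0\quad\text{for }|x|\ge1.
\end{equation}
Fix $r_j\to\infty$ with $v^{r_j}\to v$. Then $\phi^{r_j}\to\phi$. Also fix dilations $u_i$ of $u$ with $u_i\to v$. Put $Z_R=\{|x|\le2,\ |y|\le R\}$. Constants may now depend on these choices, but not on $R$ or $i$.

\begin{prop}\label{Pcut}
There is a $C^2$ function $W$ on $\{|x|\le2\}$, with $W(0)>0$, $W\le C$ and $|DW|\le C$, which has the following property. For each $R$ and all large $i$,
$$W<u_i\ \text{ on }Z_R\cap\{|x|=2\},\qquad\cL W\ge-C\ \text{ on }Z_R\cap\{W>u_i\},$$
where $\cL$ is the operator of $u_i$.
\end{prop}

Let $\mathcal T$ be the closure of $\{g(\cdot+y):y\in E\}$. It is compact, and its elements satisfy $g'\le\phi$. For $g'\in\mathcal T$ and $r,\rho\ge1$, define
$$\Theta^{g'}_{r,\rho}(y)=\text{the mean value of }r^{-2}\big(\phi(x)-g'_{\rho r}(x,y)\big)\text{ over }\{|x|\le2r\}.$$
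The averaged function is nonnegative, and uniformly Lipschitz in $x/r$. So it is uniformly small whenever $\Theta^{g'}_{r,\rho}(y)$ is small. By \eqref{anchor}, $|D^m\Theta^{g'}_{r,\rho}|\le C(\rho r)^{-m}$ for $m\le2$. Lemma \ref{Lcone}(c) then shows that
\begin{equation}\label{theta}
C(\rho r)^{-2}|x|^2-\Theta^{g'}_{r,\rho}(y)\quad\text{is $k$-convex in }\R^n.
\end{equation}

\begin{lemma}\label{Ldef}
Let $g'\in\mathcal T$ have a singular point $z=(x,0)$ of height at most $h$. Then there is $q\in[0,1]$ such that, for all $\rho\ge1$,
$$g'_\rho(z)\le h+Cq\rho^2,\qquad\liminf_{j\to\infty}\Theta^{g'}_{r_j,\rho}(0)\ge cq-C\rho^{-2}.$$
The constants do not depend on $g'$, $z$, $h$ or $\rho$.
\end{lemma}

\begin{proof}
Let $X_t=(x_t,y_t)$ and $Q$ be given by Lemma \ref{Lmart}, and put $q=\PP(E\not\subset E_Q)$. Averaging Lemma \ref{Lmart}(a) over $a\in E$ gives the first inequality.

Suppose that $E_Q\not\subset E$ with positive probability. By Lemmas \ref{Lmart}(d) and \ref{Lleaf}, there is a unit vector $\xi\perp E$ such that every blow-down of $g'$ vanishes on $E+\R\xi$. We may assume $\ell(\xi)\le0$, so that $\phi(\xi)\ge c_0$. Since $g'_{\rho r}(r\xi,0)=o(r^2)$ and $\phi^{r_j}\to\phi$, the second inequality follows.

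Now suppose that $E_Q\subset E$ almost surely. By Lemma \ref{Lmart}(c),
\begin{equation}\label{slow}
\langle x\rangle_{t+1}-\langle x\rangle_t\to0\quad\text{almost surely}.
\end{equation}
Let $U$ be the event that $x_t$ is unbounded. Outside $U$, the convex function $Q$ is bounded on $E$ by \eqref{anchor}, so $E\subset E_Q$. Hence $\PP(U)\ge q$.

Let $r=r_j\to\infty$, and let $\tau$ be the first time at which $|x_t|=r$. Optional stopping and bounded convergence give $\E[x_\tau/r;U]\to0$. So, with probability at least $cq-o(1)$, the event $U$ occurs and $\ell(x_\tau/r)\le c_0/2$. In that case $\phi(x_\tau/r)\ge c_0/2$.

Fix $\ep>0$ small and $S$ large. By Lemma \ref{Lmart}(b), except on an event of probability $O(1/(\ep S))$, on $U$ there is a time $t\in[\tau,\tau+Sr^2]$ with
$$A_t:(D^2g'*G_r)(X_t)\le\ep.$$
By \eqref{slow} and Lemma \ref{Lmart}(a), we also have $|x_t-x_\tau|\le\ep r$ and $|Dg'(X_t)|\le\ep r$, except with probability $o(1)$.

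If $\ep$ is small depending on $\rho$, these three inequalities imply $g'_{\rho r}(X_t)\le c_0r^2/8$. To see this, translate by $y_t$, dilate by $r$, and let $\ep\to0$. By \eqref{rigid} any limit is convex, and so by \eqref{anchor} it is independent of $y$. Its gradient vanishes at the limit of $x_t/r$. Hence its value there is at most its value $0$ at the origin.

It follows that, with probability at least $cq-O(1/(\ep S))-o(1)$, we have $\Theta^{g'}_{r,\rho}(y_t)\ge c$ at some time before $|x_t|$ reaches $2r$. Until that time,
$$\Theta^{g'}_{r,\rho}(y_t)+C(\rho r)^{-2}(4r^2-|x_t|^2)$$
is a nonnegative supermartingale, by \eqref{theta}. Apply the maximal inequality, let $j\to\infty$, and then let $S\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pcut}]
Put $a=c_0/5$. By \eqref{anchor} there is $C_1$ such that $3a-\ell-u_i\le C_1$ on $Z_R$ for large $i$. Choose $\delta_0>0$ so that $\Theta^{g'}_{1,\rho}(y)\le\delta_0$ implies $\phi-g'_\rho(\cdot,y)\le a$ on $\{|x|\le2\}$. Since $\Theta^g_{1,\rho}(0)\to0$ as $\rho\to\infty$, we can fix $\rho_0$ so large that $\Theta_0=(C_1/\delta_0)\Theta^g_{1,\rho_0}$ satisfies
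\begin{equation}\label{good}
\Theta_0(0)\le a/2,\qquad a|x|^2/8-\Theta_0(y)\text{ is $k$-convex}.
\end{equation}

Let $\mathcal Z$ be the set of all $g'\in\mathcal T$ which have a singular point $(x,0)$, with $1\le|x|\le2$, of height at most $g'_{\rho_0}(x,0)-a$. It is compact, by a diagonal argument. For $g'\in\mathcal Z$, the number $q$ in Lemma \ref{Ldef} is at least $ca/\rho_0^2$. Hence there is $\delta_1>0$ such that, for all large $\rho$,
$$\liminf_j\Theta^{g'}_{r_j,\rho}(0)\ge3\delta_1\quad\text{for every }g'\in\mathcal Z.$$
On the other hand $\Theta^g_{r_j,\rho}(0)\to\Theta^g_{1,\rho}(0)$, which is as small as we wish for large $\rho$.

The functions $g'\mapsto(3\delta_1-\Theta^{g'}_{r_j,\rho}(0))_+$ are continuous and uniformly bounded on $\mathcal Z$, and they tend to zero pointwise. By Mazur's lemma, finite convex combinations of them, with arbitrarily large indices, tend to zero uniformly. So we can choose $\rho$ and a finite convex combination such that
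\begin{equation}\label{mazur}
\sum_jt_j\Theta^{g'}_{r_j,\rho}(0)\ge2\delta_1\quad\text{for every }g'\in\mathcal Z,
\end{equation}
and such that $\Theta_1=(C_1/\delta_1)\sum_jt_j\Theta^g_{r_j,\rho}$ also satisfies \eqref{good}. Define
$$W_0=2a+\frac a4|x|^2-\ell(x)-\Theta_0(y)-\Theta_1(y).$$
This function is $k$-convex, and $W_0(0)\ge a$.

We claim that there is $C$ such that, for each $R$ and large $i$,
$$\lambda_1(D^2u_i)\le C\quad\text{on }Z_R\cap\{|x|\ge1,\ W_0>u_i\}.$$
If not, there are points $(x_m,y_m)$ in such sets at which $\lambda_1(D^2u_{i_m})\to\infty$. Here $i_m$ may be taken so large that the envelopes of $u_{i_m}(\cdot+y_m)$ and the functions $g(\cdot+y_m)$ have a common limit $g'$. Let $x_m\to x$. The inequality $W_0>u_{i_m}$ gives $\Theta_0(y_m)\le C_1$ and $\Theta_1(y_m)\le C_1$. Together with \eqref{coerc} and the choice of $\delta_0$, it also gives
$$\limsup u_{i_m}(x_m,y_m)\le3a-\ell(x)\le\phi(x)-2a\le g'_{\rho_0}(x,0)-a.$$
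So $g'\in\mathcal Z$. Then $\Theta_1(y_m)\le C_1$ contradicts \eqref{mazur}, and the claim is proved.

The function $W=W_0-2C_1(|x|-1)_+^4$ now has all the required properties.
\end{proof}

\section{Second derivative estimates along the leaf}\label{S5}

\begin{prop}\label{Pest}
For each unit vector $e\in E$, we have $v_{ee}\le C$ in a neighborhood of the origin.
\end{prop}

From here on we write $u$ for $u_i$. The radius $R$ is chosen first, and then $i$ is taken large. Put $\chi=c(W-u)$, with $c$ so small that $\chi\le1$ on $Z_R$, and let $\cO=Z_R\cap\{\chi\ge0\}$. Then $|u|\le C$ on $\cO$, and $\cL\chi\ge-C$ where $\chi>0$.

Apply semiconvexity on the segment from $(x,y)$ to $(0,y+a/t)$, and use \eqref{anchor}. For $z\in Z_R$, $0<t\le1$ and bounded $a\in E$, this gives
\begin{equation}\label{dil}
u((1-t)x,y+a)\le u(z)+C_0(t+|a|^2/t)+o(1),
\end{equation}
where $o(1)\to0$ uniformly as $i\to\infty$. Comparing the tangent plane at $z$ with $u(0,y+u_ee/n)$, we also get $u_e^2\le C(x\cdot u_x-u+C)$. We enlarge $C_0\ge1$ so that $x\cdot u_x\ge-C_0$ on $Z_R$. Then, for a large constant $K$,
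$$P:=K(x\cdot u_x-u+K)-u_e^2\ \ge\ |x\cdot u_x-u|+u_e^2+4C_0.$$

Put $M=D^2u$ and $\|w\|^2=(M+2nI)[w]$. By \eqref{size}, $F^{-1}\le C(M+2nI)$ and $FM$ is bounded. Hence
\begin{equation}\label{LP}
|w\cdot w'|\le C|w|_F\|w'\|,\qquad\cL P\le C-2|Me|_F^2\le C-c\|e\|^2.
\end{equation}

The following lemma will let us localize in $y$.

\begin{lemma}\label{Lloc}
For small $\ep>0$ there is $c_\ep\in(0,1]$ with the following property. For each $R$ and large $i$, there is a smooth function $H$ with $|H|+|H_e|\le1$ and $\cL H\ge0$ on $\cO$. At each point of $\cO$, either $\cL H\ge c_\ep\tr F$, or
\begin{equation}\label{flat}
|u_e|\le\ep P\quad\text{and}\quad u((1-t)x,y+le)\le u(z)+C_0t+\ep\ \text{ for }\ep\le t\le\tfrac12,\ |l|\le1.
\end{equation}
\end{lemma}

\begin{proof}
Let $t_0=c\ep^2$. We claim that there is $S=S(\ep)$ such that \eqref{flat} holds at each $z\in\cO$ where
$$\int_{t_0}^1\int_{a\in E,\,|a|\le S}V((1-t)x,y+a)\,\mathrm da\,\mathrm dt\le1/S.$$
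Otherwise, take counterexamples $z_j$ with $S=j$ and $i=i_j$ very large. Put $f_j(t,a)=u((1-t)x_j,y_j+a)$. These functions are uniformly semiconvex. By \eqref{anchor} and \eqref{dil}, a subsequence converges on $(0,1)\times E$ to a function $f$. Since $f_j(1,\cdot)\to0$, semiconvexity gives $f\le C(1-t)(1+|a|^2)$ for $t\ge1/2$.

Since $D^2u\ge-nVI$, the limit $f$ is convex for $t>t_0$. Let $t_0<t'<t<1$, and continue the segment from $(t',0)$ through $(t,a)$ up to the boundary $\{1\}\times E$. We get $f(t,a)\le\max\{f(t',0),0\}$. So $f(t,\cdot)$ is constant, and
$$f_j(t,a)\le u(z_j)+C_0t+o(1)\quad\text{for }t>t_0.$$
This is the second part of \eqref{flat}. On the other hand,
$$f_j(t,le)\ge u-t\,x\cdot u_x+lu_e-C(t^2+l^2),$$
with the right side evaluated at $z_j$. Taking $t=2t_0$ and $l=\pm\sqrt{t_0}$, we find $|u_e|\le C\sqrt{t_0}P+o(1)$. So \eqref{flat} holds at $z_j$ after all, and the claim follows.

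Let $\varrho\in C_c^\infty(E)$ be a probability density which is positive on $\{|a|\le S\}$. Define
$$H=C|x|^2+\int_{t_0}^1\int_Eu((1-t)x,y+a)\varrho(a)\,\mathrm da\,\mathrm dt.$$
By \eqref{dil}, $|H|+|H_e|\le C(\ep)$ on $\cO$. Let $A=F/\tr F$, let $\tau$ be the trace of $A$ on $E^\perp$, and let $J(x,y)=((1-t)x,y)$. Then $JAJ=A+O(\sqrt\tau)$. For $M'\in\cA$, Lemma \ref{Lcone}(b) gives
$$JAJ:M'\ge(c-C\sqrt\tau)\lambda_k(M')\ge\frac c2\lambda_k(M')-C\tau.$$
Therefore $\cL H\ge c\tr F\iint V\varrho$. It remains to divide $H$ by $C(\ep)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pest}]
Let $Y$ be as in \eqref{Y}, and put $\gamma=\theta/(2k)\le1/8$. Let $\Lambda$ be a large constant, which will not depend on the small parameter $\ep>0$. For $z\in\cO$ and $0\le s\le s_0=\Lambda^{-2/3}$, define
\begin{gather*}
\omega=s^2(2-s^\gamma),\qquad\eta=\Lambda\omega+\ep s^{3/2},\qquad\Omega=\min\{\omega(1+|z|^2),\ s^{2-2\gamma}Y\},\\
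l=s\chi^2,\qquad\bar z=((1-\eta)x,\,y+le),\\
\Phi_0(z,s)=u(\bar z)-u(z)-lu_e(z)-\eta P-\Omega.
\end{gather*}
By \eqref{dil},
$$\Phi_0\le Cl^2/\eta-\eta P/2+o(1).$$
So $\Phi_0$ is bounded above. If $\Phi_0>\ep$, then $\chi>0$ and $s_*\le s<s_0$, where $s_*=c\ep^4$.

Put $\eta_*=\eta(s_*)$. Let $H$ and $c'$ be given by Lemma \ref{Lloc} with the parameter $\min\{\ep,\eta_*\}/4$. Where $\Phi_0>\ep$, the alternative \eqref{flat} fails, so $\cL H\ge c'\tr F$. Define
$$\Phi=\Phi_0+\ep\eta_*^2\big(H-c'\sqrt{1+|y|^2}\big),$$
and take $R$ so large that $\Phi<0$ for $|y|=R$. We claim that $\Phi\le2\ep$.

Suppose not. Then $\Phi$ has an interior maximum $(z,s)$, at which $\Phi_0>\ep$ and $\cL\Phi\ge\cL\Phi_0$. We may replace $\Omega$ by whichever of its two expressions is the smaller at this point. At the maximum, put
\begin{gather*}
\bar M=D^2u(\bar z),\qquad p=x\cdot u_x(\bar z),\qquad q=u_e(\bar z)-u_e(z),\\
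\cD=lq,\qquad\beta=q/l,\qquad\xi=s\eta'x/l.
\end{gather*}
Thus $s\,\partial_s\bar z=l(e-\xi)$.

\emph{Step 1: differentiation in $s$.} The equation $\Phi_s=0$ reads
$$\cD=s\eta'(p+P)+s\Omega_s.$$
Since $p\ge-C_0$, we get $\eta(|p|+P)+\Omega\le C\cD$. Also $q^2\le C(|p|+P)$. Hence
\begin{equation}\label{Dsmall}
\cD\le Cl^2/\eta\le C\chi^4/\Lambda,\qquad\beta\ge c\Lambda,\qquad|\xi|^2+(\eta u_e/l)^2\le C\eta\beta.
\end{equation}
Define $\delta$ by
$$\delta\cD=s(\eta'-s\eta'')(p+P)+s(\Omega_s-s\Omega_{ss}).$$
Then $s^2\Phi_{ss}=l^2\bar M[e-\xi]-(1-\delta)\cD\le0$. Since $\bar M\ge-nI$, this gives
\begin{equation}\label{ss}
\bar M[e-\xi]\le(1-\delta)\beta,\qquad s^2|\Phi_{ss}|\le C\cD.
\end{equation}
Each of the functions $f=\omega$, $s^{3/2}$, $s^{2-2\gamma}$ satisfies $f'-sf''\ge cs^\gamma f'$. So $\delta\ge cs^\gamma$.

Let $b=Dl=2s\chi D\chi$. We define a number $\nu$ as follows.
\begin{itemize}
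\item If $\Omega=s^{2-2\gamma}Y$, put $\nu=V/\beta$. In this case we also have $\delta\ge c\Omega/\cD\ge cs^{-2\gamma}\nu$.
\item If $\Omega=\omega(1+|z|^2)$, put $\nu=s^{1/2}$. In this case $1+|z|^2\le s^{-2\gamma}Y$. So $|z|\le Cs^{-\gamma}$ and $\tr F\le C\lambda_1^{k-1}\le C/s$. Since $|Du|\le C|z|$, it follows that $|b|\le Cs^{1-\gamma}$.
\end{itemize}
In both cases,
\begin{equation}\label{nu}
\min\{|b|,V/\beta\}\le C\nu,\qquad\cL\Omega\le C\nu-|D\Omega|_F^2/\Omega,\qquad\nu\le Cs^\gamma\delta^2.
\end{equation}
Put $\sigma^2=\cD/\chi+\nu$. This number is small when $\Lambda$ is large. We have $\eta\le C\sigma^2$. Since $\chi_e^2\le CP$ and $|x\cdot D\chi|\le CP$,
\begin{equation}\label{b}
|b\cdot e|+|b\cdot\xi|\le C\sigma.
\end{equation}

\emph{Step 2: the linearized operator.} Let $J=D\bar z$ and $N=J^T\bar MJ+\frac\beta4b\otimes b$. We have $\cL u=k$, $\cL u_e=0$ and $q\,\cL l\ge\frac\beta2|b|_F^2-C\cD/\chi$. Therefore
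$$\cL\big(u(\bar z)-u-lu_e\big)\ge F:N-k-2b\cdot FMe+\frac\beta4|b|_F^2-C\cD/\chi.$$
Write $FM=I-T(M)$, and use \eqref{Tb}, \eqref{LP} and \eqref{nu}. We obtain
\begin{equation}\label{main}
0\ge\cL\Phi\ge F:N-k-2b\cdot e+c\eta\|e\|^2+|D\Omega|_F^2/\Omega-C\sigma^2.
\end{equation}
In particular $F:N\le k+1$.

The matrix $N$ has the form in Lemma \ref{Lshear}. Here $\beta$ is replaced by $\beta/4$, and $B\in\cA_{C\eta}$ is obtained from $\bar M$ by the dilation $x\mapsto(1-\eta)x$. Thus $\sigma_k(N)\ge1+2b\cdot e-C\sigma^2$, and by \eqref{b},
$$F:N\ge k\sigma_k(N)^{1/k}\ge k+2b\cdot e-C\sigma^2.$$
Comparing this with \eqref{main} and using Lemma \ref{Lconc}, we conclude that
\begin{equation}\label{gain}
|\cL\Phi|+\eta\|e\|^2+|D\Omega|_F^2/\Omega\le C\sigma^2,\qquad|(N-M)[w,w']|\le C\sigma\|w\|\|w'\|.
\end{equation}

\emph{Step 3: the directions $e$ and $\xi$.} Put $S=\beta+\|e\|^2+\|\xi\|^2$. We write $\approx$ for equality up to $O(\sigma S)$, and we let $w,w'\in\{e,\xi\}$. By \eqref{b}, $Je=(1+O(\sigma))e$ and $J\xi=(1-\eta)\xi+O(\sigma)e$. So \eqref{gain} gives
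$$\bar M[w,w']\approx\bar M[Jw,w']\approx M[w,w'].$$
By \eqref{LP} and \eqref{gain}, $|\Omega_w|+s|\Omega_{sw}|\le C\sigma\sqrt{S\cD}\le C\sigma lS$. Next,
$$P_w=K\big(M[w,x]-(w\cdot e)u_e\big)-2u_eM[w,e].$$
By \eqref{Dsmall} and \eqref{gain}, $\eta|u_e|\|e\|/l\le C\sigma\sqrt\beta$. Hence $s\eta'P_w/l\approx KM[w,\xi]$.

Now differentiate $s\Phi_s=lq-s\eta'(p+P)-s\Omega_s$ in the direction $w$. For $w=\xi$ there is a term $(s\eta'/l)^2p=O(\eta\beta)$, which is negligible. We find
$$\frac sl\Phi_{sw}\approx(b\cdot w)\beta+\bar M[Jw,e-\xi]-M[w,e]-KM[w,\xi]\approx-(K+1)M[w,\xi].$$
The Hessian of $\Phi$ in $(z,s)$ is nonpositive. Thus, by \eqref{ss} and \eqref{gain},
$$s^2\Phi_{sw}^2\le|\Phi_{ww}|\,s^2|\Phi_{ss}|\le C\|w\|^2|\cL\Phi|\,\cD\le C(\sigma lS)^2.$$
It follows that $M[e,\xi]\approx M[\xi]\approx0$.

Finally we use $\Phi_e=0$. The $e$-derivative of $\Phi-\Phi_0$ is at most $2\eta_*^2\le C\sigma l\beta$ in modulus. So
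$$0\approx(1+b\cdot e)\beta-M[e]-\eta P_e/l-\Omega_e/l\approx\beta-M[e].$$
Together with \eqref{Dsmall}, these relations give $S\le C\beta+C\sigma S$. Hence $S\le C\beta$, and
$$M[e]=\beta(1+O(\sigma)),\qquad\bar M[e-\xi]=\beta(1+O(\sigma)).$$

\emph{Step 4: the contradiction.} By \eqref{gain}, $\Lambda\cD/\chi^4\le\eta\beta\le C\sigma^2$. For large $\Lambda$ this forces $\sigma^2\le2\nu$. By \eqref{ss}, $\delta\le C\sigma$. Then \eqref{nu} gives $\delta^2\le Cs_0^\gamma\delta^2$, which is false for large $\Lambda$. This proves $\Phi\le2\ep$.

Near the origin, $\chi\ge c$, while $P$ and $Du$ are bounded and $\Omega\le Cs^2$. Therefore
$$u(z+le)-u(z)-lu_e(z)\le Cl^2+C\ep$$
for $|z|$ and $l\ge0$ smaller than a constant independent of $\ep$. Add the same inequality for $-e$, let $i\to\infty$, and then let $\ep\to0$. The proposition follows.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S6}

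We keep the notation of Section \ref{S5}. Suppose that $v_{ee}\le m$ near the origin. Then any limit of $v^r$ as $r\to0$ belongs to $\cM$ and satisfies this bound in all of $\R^n$. By minimality, so does every element of $\cM$. In view of Proposition \ref{Pest}, there is a least such $m$. We shall show that $m\le0$. The first step is to improve the bound at points where the Hessian is large.

\begin{lemma}\label{Ldeep}
Suppose $m>0$. There are $\delta,r_0,\Lambda_1>0$ such that, for each small $l>0$ and all large $i$,
$$u(z+le)+u(z-le)-2u(z)\le(m-\delta)l^2$$
whenever $|z|\le r_0$ and $\lambda_1(D^2u(z))\ge\Lambda_1$.
\end{lemma}

\begin{proof}
Since $-n\le v_{ee}\le m$, semiconvexity gives $u_e\to v_e$. As $v\ge-C$ for $|x|\le2$, it follows that $|u_e|\le C$ on $\cO$. By \eqref{dil}, on $\cO$ we also have
\begin{equation}\label{top}
u((1-l^3)x,y+te)\le u(z)+tu_e(z)+\frac m2t^2+Cl^3\quad\text{for }|t|\le l.
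\end{equation}
Put $\bar z=((1-l^3)x,y+le)$ and
$$\alpha=2l^{-2}\big(u(\bar z)-u(z)-lu_e(z)\big),\qquad\beta=l^{-1}\big(u_e(\bar z)-u_e(z)\big).$$
Then $\alpha\le m+Cl$, $\cL\alpha\ge-Cl$ and $\alpha_e=2(\beta-u_{ee})/l$. Use \eqref{top} with $t=(1-\tau)l$ for a small fixed $\tau$, together with semiconvexity. We find $\delta_0\in(0,m/2)$ such that $\alpha\ge m-\delta_0$ implies $\beta\ge m/2$, for small $l$.

Put $a=\chi(0)/10$ and $\vartheta=\delta_0^2/4$. We make the following choices, in this order.
\begin{itemize}
\item $r_0,\ep_*\in(0,1)$ are such that $\chi\ge9a$ and $\ep_*P\le a$ for $|z|\le r_0$.
\item $S$ is large. The number $\ep>0$ and the smooth convex function $\zeta$ satisfy $\zeta''\ge S$ on $[-\ep,\ep]$, and $0\le\zeta(u_e)\le a$ on $\cO$.
\item $H$ is given by Lemma \ref{Lloc} with the parameter $\ep\ep_*$.
\item $\Lambda$ is large, and then $l$ is small.
\item $\tilde H$ and $c'$ are given by Lemma \ref{Lloc} with the parameter $l^3$. Then $R$ is large.
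\end{itemize}
On $\cO$ consider
\begin{align*}
\Phi=(\alpha-m+\delta_0)_+^2&+\vartheta\big(\chi-\ep_*P-\Lambda Y+\zeta(u_e)+aH\big)\\
&+\frac{a\vartheta}2\big(\tilde H-c'\sqrt{1+|y|^2}\big).
\end{align*}

We claim that $\Phi\le\delta_0^2+4a\vartheta$. If not, then at a maximum point
$$|y|<R,\qquad\alpha>m-\delta_0,\qquad1\ge\chi>\ep_*P+\Lambda Y.$$
So the maximum is interior, $P\le1/\ep_*$, and $\tr F\ge c/Y\ge c\Lambda$. The alternative \eqref{flat} with parameter $l^3$ would give $\alpha\le Cl$. Hence $\cL\tilde H\ge c'\tr F$, and
$$0\ge\cL\Phi\ge2|D\alpha|_F^2+\vartheta\zeta''(u_e)|Me|_F^2+a\vartheta\cL H-C,$$
where $C$ does not depend on $S$, $\Lambda$ or $l$. There are three cases.
\begin{itemize}
\item If $u_{ee}\le m/4$, then $|D\alpha|_F^2\ge c/l^2$ by \eqref{LP}.
\item If $u_{ee}>m/4$ and $|u_e|\le\ep$, then $\zeta''|Me|_F^2\ge cS$ by \eqref{LP}.
\item If $|u_e|>\ep$, then $|u_e|>\ep\ep_*P$. So $\cL H\ge c_{\ep\ep_*}\tr F\ge c\,c_{\ep\ep_*}\Lambda$.
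\end{itemize}
Each case gives a contradiction, and the claim is proved.

If $|z|\le r_0$ and $\Lambda Y\le a$, the claim yields $(\alpha-m+\delta_0)_+^2\le\delta_0^2-a\vartheta/2$. Thus $\alpha\le m-c$. Add \eqref{top} with $t=-l$. Since $Du$ is bounded near the origin, removing the factor $1-l^3$ costs only $O(l^3)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $m>0$ for some unit vector $e\in E$. We may assume that $\delta\le m/2$ in Lemma \ref{Ldeep}. For small $l$, put
$$f_i=m-l^{-2}\big(u_i(z+le)+u_i(z-le)-2u_i(z)\big).$$
By concavity, $\cL f_i\le0$. By Lemma \ref{Ldeep}, $\cL$ is uniformly elliptic on $\{|z|<r_0,\ f_i<\delta\}$. So $\min\{f_i,\delta\}$ is a viscosity supersolution of a Pucci equation in $\{|z|<r_0\}$, with constants independent of $l$ and $i$. The same holds for $\min\{f,\delta\}$, where $f=\lim f_i$. Note that $0\le f\le m+n$.

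Let $\varrho$ be a smooth probability density on $E$, supported in $\{|y|\le r_0/8\}$. We move the difference quotient onto $\varrho$ and use $v(0,y)=0$. This gives
$$\Big|\int_E(m-f(x,y))\varrho(y)\,\mathrm dy\Big|\le C|x|.$$
Hence $f\ge m/2$ on a subset of $\{|z|\le r_0/4\}$ whose measure is bounded below independently of $l$. By the weak Harnack inequality \cite[Theorem 4.8]{CC}, $f\ge c$ on $\{|z|\le r_0/4\}$, with $c$ independent of $l$. Thus $v_{ee}\le m-c$ near the origin. This contradicts the choice of $m$.

So $v$ is concave in $y$. By \eqref{anchor}, it is bounded below for each fixed $x$. Hence $v$ is independent of $y$, which contradicts \eqref{nontriv}. Therefore the given solution is a quadratic polynomial.
\end{proof}

\end{document}
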